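\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Strict $2$-convexity]{An elementary proof of strict $2$-convexity for the quadratic Hessian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mooney showed that the restriction of a viscosity solution of $\sigma_2(D^2u) = 1$ to a minimal hypersurface cannot touch a harmonic function from below. We give a short proof directly from the definition of viscosity subsolution. It needs neither the interior gradient estimate nor the solvability of the Dirichlet problem, and it applies to all upper semicontinuous subsolutions. We also include a short proof of his $C^2$ estimate in terms of the $W^{2,\,p}$ norm, $p > 2$.
\end{abstract}

\maketitle

\section{Introduction}
The quadratic Hessian equation
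\begin{equation}\label{Sigma2}
\sigma_2(D^2u) = \frac{1}{2}\left[(\Delta u)^2 - |D^2u|^2\right] = 1
\end{equation}
is elliptic on the branch $\Delta u > 0$, but not uniformly so. Here $u$ is defined on a domain in $\mathbb{R}^n$, $n \geq 2$. Interior Hessian estimates were proved by Heinz \cite{H} for $n = 2$, by Warren and Yuan \cite{WY} for $n = 3$, by Shankar and Yuan \cite{SY2} for $n = 4$, and recently by Li and Wu \cite{LW} for all $n$. See \cite{CZZ} and \cite{HLT} for rough right-hand sides.

In \cite{M2}, Mooney proved that solutions of (\ref{Sigma2}) are strictly $2$-convex in a geometric sense, extending his result \cite{M1} for convex solutions. The aim of this note is to give a simpler proof of that theorem, in the following slightly stronger form.

\begin{thm}\label{Main1}
Let $u$ be an upper semicontinuous viscosity subsolution of (\ref{Sigma2}) in $B_1 \subset \mathbb{R}^n$. Let $\Sigma \subset B_1$ be an open piece of a smooth embedded minimal hypersurface, and let $h$ be harmonic on $\Sigma$. Then there is no point of $\Sigma$ at which $u|_{\Sigma}$ touches $h$ from below.
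\end{thm}

\noindent This is Theorem 1.1 of \cite{M2} when $u$ is a solution, and it is remarked there that the proof covers Lipschitz subsolutions. General subsolutions need not be Lipschitz (see Remark \ref{Example}).

The proof in \cite{M2} uses a barrier built from $d\sqrt{|\log d|}$, where $d$ is the distance from $\Sigma$. (A related planar barrier appears in \cite{MS}.) Both the boundary comparison and the final contradiction require $u$ to be Lipschitz. That is obtained from Trudinger's gradient estimate \cite{T}, after approximating $u$ by the smooth solutions of Caffarelli, Nirenberg and Spruck \cite{CNS}. For solutions, Theorem \ref{Main1} can now also be deduced from the regularity theorem of \cite{LW}, whose proof uses these two results together with the estimate of Chou and Wang \cite{CW}.

We keep Mooney's idea of comparing $u$ with functions of $d$, but we use none of these results. The equation enters only through the inequality
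$$\Delta \varphi \cdot (\Delta \varphi - \varphi_{\nu\nu}) \geq 1$$
for test functions $\varphi$, where $\nu$ is the normal direction and both factors are positive. Subharmonicity alone turns $u \leq h$ on $\Sigma$ into $u \leq h + Kd$ nearby. A barrier built from $d^{1+\delta}$, with $\delta$ small, then improves the slope from $K$ to $-K/2$ near the touching point. This is impossible, since a subharmonic function cannot be touched from above by a concave corner. The barrier has bounded gradient, so the two factors can be estimated separately, and $\sigma_2$ of the barrier is never expanded.

The second theorem of \cite{M2} also has a short proof.

\begin{thm}\label{Main2}
If $u$ is a smooth solution of (\ref{Sigma2}) in $B_1 \subset \mathbb{R}^n$ and $2 < p < \infty$, then
$$\|D^2u\|_{L^{\infty}(B_{1/2})} \leq C(n,\,p)\|D^2u\|_{L^p(B_1)}^{\frac{p}{p-2}}.$$
\end{thm}

\noindent In \cite{M2} this comes from a measure estimate and an iteration. We instead apply the Alexandrov--Bakelman--Pucci argument once. This route is not new: it is that of \cite[Theorem 9.20]{GT}, and its availability is pointed out in \cite[Remark 2.2]{SY1} and in \cite{M2}. We only shorten it by taking a logarithm.

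Section \ref{Prelims} contains two elementary facts. Theorems \ref{Main1} and \ref{Main2} are proved in Sections \ref{FirstProof} and \ref{SecondProof}, and Section \ref{Discussion} collects some remarks.

\section{Preliminaries}\label{Prelims}

\subsection{Viscosity Subsolutions}
Let $\Gamma_2$ be the open convex cone of symmetric matrices $M$ with $\operatorname{tr} M > |M|$, where $|M|^2 = \sum M_{ij}^2$. Note that $\sigma_2$ vanishes on $\partial \Gamma_2$. An upper semicontinuous function $u : B_1 \rightarrow [-\infty,\,\infty)$ is a viscosity subsolution of (\ref{Sigma2}) if $\sigma_2(D^2\varphi(x_0)) \geq 1$ whenever $\varphi \in C^2$ has Hessian in $\overline{\Gamma_2}$ and touches $u$ from above at $x_0$. Every viscosity solution is a subsolution.

The following lemma is standard. For the inequality, compare \cite[Corollary 2.1]{SY2} and \cite[Lemma 2.1]{LW}.

\begin{lem}\label{Test}
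Let $u$ be a viscosity subsolution, and let $\varphi$ be any $C^2$ function such that $u - \varphi$ has a finite local maximum at $x_0$. Then at $x_0$, for every unit vector $e$,
\begin{equation}\label{Key}
\Delta \varphi > 0 \quad \text{and} \quad \Delta \varphi \cdot (\Delta \varphi - \varphi_{ee}) \geq 1.
\end{equation}
\end{lem}
\begin{proof}
Let $M = D^2\varphi(x_0)$, and let $t_0 \geq 0$ be the least nonnegative number such that $M + tI \in \Gamma_2$ for all $t > t_0$. For such $t$, a quadratic polynomial with Hessian $M + tI$ touches $u$ from above near $x_0$, so $\sigma_2(M + tI) \geq 1$. (If the definition asks for touching in all of $B_1$, add a smooth convex function that vanishes near $x_0$ and grows fast enough elsewhere.) Hence $\sigma_2(M + t_0I) \geq 1$. Thus $M + t_0I \notin \partial \Gamma_2$, which forces $t_0 = 0$. It follows that $\Delta \varphi > |M| \geq |\varphi_{ee}|$, and
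$$2 \leq (\Delta \varphi)^2 - \varphi_{ee}^2 \leq 2\Delta \varphi \cdot (\Delta \varphi - \varphi_{ee}). \qedhere$$
\end{proof}

\subsection{The Tangential Laplacian}
Near a point of a smooth minimal hypersurface $\Sigma$, let $\rho$ be the signed distance from $\Sigma$, which is smooth there. Set
$$d := |\rho|, \quad \nu := \nabla \rho, \quad Tf := \Delta f - D^2f(\nu,\,\nu).$$
Since $\Sigma$ has zero mean curvature, $Tf = \Delta_{\Sigma}f$ on $\Sigma$. So if $f$ is smooth and $f|_{\Sigma}$ is harmonic, then the smooth function $Tf$ vanishes on $\Sigma$, and locally
\begin{equation}\label{Vanish}
|Tf| \leq C(f,\,\Sigma)\,d.
\end{equation}
This applies in particular to $f = \rho$. Away from $\Sigma$, the chain rule gives
\begin{equation}\label{Chain}
\Delta\, G(d) = G'(d)\Delta d + G''(d), \quad T\,G(d) = G'(d)\,Td
\end{equation}
for any smooth function $G$ on $(0,\,\infty)$.

\section{Proof of Theorem \ref{Main1}}\label{FirstProof}
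Suppose that $0 \in \Sigma$, that $u(0) = h(0)$, and that $u \leq h$ on $\Sigma$ near $0$. Extend $h$ in any way to a smooth function near $0$. The rescaling $u \mapsto r^{-2}u(rx)$, $h \mapsto r^{-2}h(rx)$, $\Sigma \mapsto r^{-1}\Sigma$ preserves (\ref{Key}). Taking $r$ small, we may assume that $u$, $h$ and $\rho$ are defined in a neighborhood of $\overline{B_1}$, that $u \leq h$ on $\Sigma \cap \overline{B_1}$, and that $|\Delta \rho| \leq 1$ in $\overline{B_1}$. Note that $d \leq |x|$.

\medskip

\noindent {\bf Step 1: A linear bound.}
Choose a smooth function $\zeta \geq 0$ that vanishes in $B_{1/2}$ and satisfies $\zeta \geq u - h$ on $\partial B_1$. Choose $K \geq 1$ with $\Delta(h + \zeta) \leq K$ in $B_1$, and let
$$\varphi := h + \zeta + K(d - d^2).$$
Then $u \leq \varphi$ on $\Sigma \cap B_1$ and on $\partial B_1$. In $B_1 \setminus \Sigma$ we have $\Delta(d - d^2) = (1-2d)\Delta d - 2 \leq -1$, so $\Delta \varphi \leq 0$. By (\ref{Key}), the maximum of $u - \varphi$ over $\overline{B_1}$ cannot be positive. In particular,
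\begin{equation}\label{Linear}
u \leq h + Kd \quad \text{in } \overline{B_{1/2}}.
\end{equation}

\noindent {\bf Step 2: Reversing the slope.}
We claim that for $\delta \in (0,\,1)$ small,
\begin{equation}\label{Reverse}
u \leq \psi := h + Kd\,(8|x|^2 - 1) + 3Kd^{1+\delta} \quad \text{in } \overline{B_{1/2}}.
\end{equation}
By (\ref{Linear}), this holds on $\Sigma \cap B_{1/2}$ and on $\partial B_{1/2}$. If it fails, then $u - \psi$ has a positive maximum at some $x_0 \in B_{1/2} \setminus \Sigma$. Let $t := d(x_0) > 0$. From $\psi(x_0) < u(x_0) \leq h(x_0) + Kt$ we get
$$t^{\delta} < 2/3.$$
Near $x_0$ we have $\psi = f + 3Kd^{1+\delta}$, where $f$ is one of the two functions $h \pm K\rho\,(8|x|^2-1)$. These are smooth, independent of $\delta$, and equal to $h$ on $\Sigma$. Thus (\ref{Vanish}) and (\ref{Chain}) give, at $x_0$,
\begin{align*}
\Delta \psi &= \Delta f + 3K(1+\delta)\left(t^{\delta}\Delta d + \delta t^{\delta - 1}\right) \leq C(1 + \delta/t), \\
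T\psi &= Tf + 3K(1+\delta)\,t^{\delta}\,Td \leq Ct,
\end{align*}
with $C$ independent of $\delta$. By (\ref{Key}) with $e = \nu(x_0)$, both quantities are positive and
$$1 \leq \Delta \psi \cdot T\psi \leq C^2(t + \delta) \leq C^2\left((2/3)^{1/\delta} + \delta\right).$$
This is false for $\delta$ small, which proves (\ref{Reverse}).

\medskip

\noindent {\bf Step 3: Conclusion.}
Fix such a $\delta$. Near $0$ we have $8|x|^2 + 3d^{\delta} \leq 1/2$, so (\ref{Reverse}) gives $u \leq h - Kd/2$. Hence, for every $N > 0$, the smooth function $h - N\rho^2$ touches $u$ from above in a neighborhood of $0$. Its Laplacian at $0$ is $\Delta h(0) - 2N$, which contradicts (\ref{Key}) for $N$ large. \qed

\section{Proof of Theorem \ref{Main2}}\label{SecondProof}
Let $S := \Delta u$, so that $S^2 = 2 + |D^2u|^2$. Replacing $u$ by $-u$ if necessary, we may assume that $S > 0$. Let $A := SI - D^2u$ and $L := A_{ij}\partial_i\partial_j$. We first recall why
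\begin{equation}\label{Structure}
0 < A < 2SI, \quad \det A \geq c(n)S^{n-2}, \quad LS \geq 0.
\end{equation}
The eigenvalues $\lambda_1 \geq \dots \geq \lambda_n$ of $D^2u$ satisfy $\sum \lambda_i^2 < S^2$. This gives the first assertion, and also $\lambda_i \leq S/\sqrt{2}$ for $i \geq 2$. Since $2 \leq S^2 - \lambda_1^2 \leq 2S(S - \lambda_1)$, the second follows. For the third, differentiating $S^2 = 2 + |D^2u|^2$ once gives $S|\nabla S| \leq |D^2u||D^3u|$, and taking its Laplacian gives $LS = |D^3u|^2 - |\nabla S|^2 \geq 0$.

\begin{proof}[{\bf Proof of Theorem \ref{Main2}}]
Below, $C$ depends only on $n$ and $p$. In $B_{3/4}$ define
$$\eta := \frac{9}{16} - |x|^2, \quad w := \log S + \frac{2n}{p-2}\log \eta, \quad m := \max w.$$
Since $w \rightarrow -\infty$ at $\partial B_{3/4}$, for each $y \in B_1$ the function $w - y \cdot x$ has an interior maximum. The maximum point lies in the compact set
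$$E := \{|\nabla w| \leq 1,\ D^2w \leq 0,\ w \geq m - 2\},$$
so $B_1 \subset \nabla w(E)$. On $E$ we have $|\nabla \log S| \leq C/\eta$. By (\ref{Structure}),
$$-Lw \leq A_{ij}(\log S)_i(\log S)_j - \frac{2n}{p-2}L\log \eta \leq CS\eta^{-2}$$
there. The arithmetic-geometric mean inequality then gives
$$|\det D^2w| \leq \frac{(-Lw/n)^n}{\det A} \leq CS^2\eta^{-2n} = CS^pe^{-(p-2)w} \quad \text{on } E.$$
By the area formula,
$$|B_1| \leq \int_E |\det D^2w| \leq Ce^{-(p-2)m}\int_{B_1} S^p.$$
The theorem follows, since $S \leq Ce^m$ in $B_{1/2}$ and $|D^2u| \leq S \leq \sqrt{n}\,|D^2u|$.
\end{proof}

\section{Discussion}\label{Discussion}
Steps 1 and 3 in Section \ref{FirstProof} use only that $u$ is subharmonic, and Step 1 is the classical barrier argument for boundary gradient estimates (see \cite[Chapter 14]{GT}). Minimality of $\Sigma$, harmonicity of $h$ and the positive right-hand side are used only in Step 2. There the first two make $T\psi$ of order $d$, which leaves room for a normal second derivative of order $\delta/d$. Since $1/d$ is not integrable, that is enough to change the slope by any prescribed amount in an arbitrarily thin layer around $\Sigma$. The term $d^{1+\delta}$ does this: its slope is $0$ on $\Sigma$, and tends to $1$ at each point off $\Sigma$ as $\delta \rightarrow 0$.

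\begin{rem}
The restriction theorem of Harvey and Lawson \cite{HL} implies that $u|_{\Sigma}$ is subharmonic, and for this a zero right-hand side suffices. Theorem \ref{Main1} is a strict version of that statement, and it fails for a zero right-hand side, as $u = 0$ shows.
\end{rem}

\begin{rem}
Only the upper bound in (\ref{Vanish}) was applied to the functions $h \pm K\rho\,(8|x|^2-1)$. Theorem \ref{Main1} therefore holds for smooth superharmonic $h$, with the same proof.
\end{rem}

\begin{rem}\label{Example}
For $n \geq 3$, write $x = (x',\,x'')$ with $x' \in \mathbb{R}^3$. Away from $\{x' = 0\}$, the Hessian of $|x'|^{1/2}$ has eigenvalues that are a positive multiple of $(-1/2,\,1,\,1,\,0,\dots,0)$, so it lies in $\partial \Gamma_2$. On $\{x' = 0\}$, no $C^2$ function touches $|x'|^{1/2}$ from above. Hence $|x'|^{1/2} + |x|^2$ is a viscosity subsolution of (\ref{Sigma2}) that is not locally Lipschitz. Theorem \ref{Main1} thus covers functions for which no interior gradient estimate holds.
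\end{rem}

\end{document}
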